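# The Standard Subspace Theorem for tube domains by one contour shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb, Ørsted and Ólafsson proved that the standard subspace attached to a generalized boost on an operator-valued $L^2$-space is generated by test functions supported in a wedge. We give a short proof in the same generality. A single application of Cauchy's theorem gives an identity involving two bounded operators, and this identity yields both inclusions at once. No modular theory, reproducing kernels or estimates for boundary values are needed.

## 1. The theorem

The setting is that of [NØÓ, §3]. Scalar products are linear in the second variable. A *conjugation* is an antiunitary involution $J$, and $\mathcal H^J$ denotes its real space of fixed vectors.

**The wedge.** Let $E=E_1\oplus E_0\oplus E_{-1}$ be a finite-dimensional real vector space, and write $x=x_1+x_0+x_{-1}$. Put
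$$hx=x_1-x_{-1},\qquad \tau x=e^{\pi ih}x=-x_1+x_0-x_{-1}.$$
Let $C\subseteq E$ be a pointed closed convex cone with nonempty interior $C^0$, invariant under $e^{\mathbb Rh}$ and $-\tau$. Its dual cone is $C^\star\subseteq E^*$. The wedge is
$$W=\{x\in E:\ x_1\in \operatorname{int}_{E_1}(C\cap E_1),\ \ -x_{-1}\in\operatorname{int}_{E_{-1}}(C\cap E_{-1})\}.$$

**The fibre.** Let $\mathcal K$ be a complex Hilbert space with a conjugation $J_{\mathcal K}$. Let $\Lambda=\Lambda_++iA_{\mathcal K}$, where $\Lambda_+$ and $A_{\mathcal K}$ are commuting selfadjoint operators and $\Lambda_+$ is bounded. The operator $A_{\mathcal K}$ may be unbounded. We assume that $J_{\mathcal K}$ commutes with $e^{t\Lambda}$ for real $t$, and hence with its polar factors $e^{t\Lambda_+}$ and $e^{itA_{\mathcal K}}$.

**The Hilbert space.** Let $\mu$ be a tempered positive operator-valued measure on $C^\star$. Thus $\mu(S)$ is a bounded positive operator on $\mathcal K$ for each bounded Borel set $S$, and each $\mu_\eta=\langle\eta,\mu(\cdot)\eta\rangle$ is a tempered measure. Let $\mathcal H=L^2(C^\star,\mu;\mathcal K)$, with scalar product $\int\langle f,d\mu\,g\rangle$. We use only the following features of its construction.

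- The map $f\mapsto f\eta$ is an isometry $L^2(\mu_\eta)\to\mathcal H$.
- The vectors $1_S\eta$, with $S$ bounded, span a dense subspace.
- Multiplication by $1_S$ is an orthogonal projection $P_S$, and $P_S\to1$ strongly as $S\uparrow C^\star$.

The first of these gives, for bounded $S$,
$$\|1_Sf\eta\|\le\|\mu(S)\|^{1/2}\,\sup_S|f|\ \|\eta\|.\tag{1}$$

We assume the covariance relations $(-\tau)_*\mu=J_{\mathcal K}\mu J_{\mathcal K}$ and $(\sigma_t)_*\mu=(e^{t\Lambda})^*\mu\, e^{t\Lambda}$, where $\sigma_t\lambda=\lambda\circ e^{-th}$. By a change of variables,
$$(U_tf)(\lambda)=e^{t\Lambda}f(\lambda\circ e^{th}),\qquad (Jf)(\lambda)=J_{\mathcal K}f(-\lambda\circ\tau)$$
then define a unitary group on $\mathcal H$ and a conjugation commuting with it. The group is strongly continuous, as (1) shows on the vectors $f\eta$ with $f\in C_c(C^\star)$. Write $U_t=e^{itA}$.

**The standard subspaces.** The standard subspace with modular conjugation $J$ and modular group $\Delta^{-it/2\pi}=U_t$ is
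$$V=\operatorname{Fix}(J\Delta^{1/2})=\{\xi\in\mathcal D(e^{-\pi A}):\ e^{-\pi A}\xi=J\xi\}.\tag{2}$$
Define $V_{\mathcal K}\subseteq\mathcal K$ by the same formula from $(A_{\mathcal K},J_{\mathcal K})$, and put $V_{\mathcal K}^\sharp=e^{-\pi i\Lambda_+/2}V_{\mathcal K}$. For a test function $\varphi$ on $E$, let $\tilde\varphi(\lambda)=\int_E\varphi(x)e^{i\lambda(x)}dx$. This is a Schwartz function, so $\tilde\varphi\eta\in\mathcal H$ for all $\eta\in\mathcal K$.

**Theorem** (Standard Subspace Theorem, [NØÓ, Theorem 3.14]).
$$V=\mathsf H_{V_{\mathcal K}^\sharp}(W):=\overline{\operatorname{span}_{\mathbb R}}\,\{\tilde\varphi\,\eta:\ \varphi\in C_c^\infty(W,\mathbb R),\ \eta\in V^\sharp_{\mathcal K}\}.$$

In [NØÓ] the right side is also written $e^{-\pi i\Lambda_+/2}\mathsf H_{V_{\mathcal K}}(W)$. We treat that form in Section 4.

## 2. Earlier proofs, and what is new

The theorem is a one-particle relative of the Bisognano–Wichmann theorem [BW]. Write $\mathsf H=\mathsf H_{V_{\mathcal K}^\sharp}(W)$. The proof in [NØÓ] has four parts.

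1. The orbit of $\tilde\varphi\eta$ is extended to the strip $0\le\operatorname{Im}z\le\pi$, continuously in norm up to the boundary. This needs a rapid decay estimate that is uniform across the strip (Lemmas 3.17 and 3.18 there).
2. A criterion recognizes the elements of $V$ from such extensions (Proposition 2.1). This gives $\mathsf H\subseteq V$.
3. A reproducing kernel realization of $\mathcal H$ shows that $\mathsf H+i\mathsf H$ is dense (Lemmas 2.5, 3.10 and 3.11).
4. Equality follows from [L, Proposition 3.10]: a standard subspace contained in $V$ and invariant under the modular group of $V$ equals $V$.

Later work treats nonabelian groups by extending the strip criterion to distribution vectors [NÓ, BN1, FNÓ]. Beltiţă and Neeb [BN2] unify these constructions using crown domains; see also the notes [N]. These approaches gain generality at the cost of more machinery. I know of no earlier proof of the theorem above that is shorter than the original.

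**What is new** is the proof. We use two bounded Gaussian functions $G$ and $B$ of $A$. To each generator $v$ of $\mathsf H$ we attach an explicit $J$-fixed vector $w$, and a contour shift shows that $Gv=Bw$. The theorem is then the chain
$$\mathsf H=\overline{G\,\mathsf H}=\overline{B\,\mathcal H^J}=V.$$
The uniform decay estimate of part 1 and the criterion of part 2 are not needed. We never have to check that the continued orbit lies in $\mathcal H$ between the two lines of integration, or that $v$ lies in the domain of an unbounded operator. Part 3 becomes uniqueness for a scalar Laplace transform. In place of part 4 we use only that a positive injective operator has dense range.

The individual ingredients are classical. Complex boosts come from [BW], and the uniqueness argument is of Reeh–Schlieder type [RS]. Gaussian smoothing is the usual way to produce entire vectors, and it is used in this subject in [BN1]. Bounded descriptions of standard subspaces go back to Rieffel and Van Daele [RvD]; see also [CLL]. The line $\operatorname{Im}z=\pi/2$ and the facts about cones in Lemma 2 already appear in [NØÓ]. We use no result from these papers.

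## 3. Proof of the theorem

### Two bounded operators

Let $\gamma(z)=(4\pi)^{-1/2}e^{-z^2/4}$. The Fourier transform of the Gaussian and the spectral theorem give
$$G:=e^{-A^2}=\int_{\mathbb R}\gamma(t)\,U_t\,dt,\qquad B:=e^{-A^2+\pi A/2}=\int_{\mathbb R}\gamma(t+\tfrac{\pi i}2)\,U_t\,dt.\tag{3}$$
The first lemma holds for any unitary group $e^{itA}$ commuting with a conjugation $J$. It therefore also applies to $(A_{\mathcal K},J_{\mathcal K})$.

**Lemma 1.**

(a) *If $L$ is a closed real subspace invariant under all $U_t$, then $\overline{GL}=L$.*

(b) *$\overline{B\mathcal H^J}=V$ and $\overline{e^{-\pi A/2}V}=\mathcal H^J$.*

*Proof.* (a) Since $\gamma$ is real on $\mathbb R$, we have $GL\subseteq L$. If $\xi\in L$ is orthogonal to $GL$ for $\operatorname{Re}\langle\cdot,\cdot\rangle$, then $\langle\xi,e^{-A^2}\xi\rangle=0$, so $\xi=0$.

(b) Since $J$ is antilinear and commutes with $U_t$, we have $Jf(A)=f(-A)J$ for real Borel functions $f$. For $u\in\mathcal H^J$ and $\xi\in V$ this gives
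$$JBu=e^{-A^2-\pi A/2}u=e^{-\pi A}Bu,\qquad Je^{-\pi A/2}\xi=e^{\pi A/2}J\xi=e^{-\pi A/2}\xi.$$
So $B$ maps $\mathcal H^J$ into $V$, and $e^{-\pi A/2}$ maps $V$ into $\mathcal H^J$. Both composites are restrictions of $G$. The spaces $V$ and $\mathcal H^J$ are closed and $U_t$-invariant, so both maps have dense range by (a). ∎

### The rotated generators

**Lemma 2.** *The wedge $W$ is nonempty, and $x_1-x_{-1}\in C^0$ for all $x\in W$.*

*Proof.* For $c\in C$ we have $c_{\pm1}=\lim_{t\to\infty}e^{-t}e^{\pm th}c\in C$. Now fix $c\in C^0$. The projections onto $E_{\pm1}$ are open maps, so $c_1-c_{-1}\in W$. Also $c_1+c_{-1}=\frac12(c-\tau c)\in C^0$. For $x\in W$ and small $\varepsilon>0$,
$$x_1-x_{-1}=(x_1-\varepsilon c_1)+(-x_{-1}-\varepsilon c_{-1})+\varepsilon(c_1+c_{-1})\in C+C+C^0\subseteq C^0.\qquad∎$$

Let $\varphi\in C_c^\infty(W,\mathbb R)$, and let $\eta=e^{-\pi i\Lambda_+/2}\theta$ with $\theta\in V_{\mathcal K}$. For $z$ in the strip $\Sigma=\{0\le\operatorname{Im}z\le\pi/2\}$, define
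$$\varphi_z(\lambda)=\int_E\varphi(x)\,e^{i\lambda(e^{zh}x)}\,dx,\qquad \eta_z=e^{z\Lambda}\eta=e^{(z-\pi i/2)\Lambda_+}e^{izA_{\mathcal K}}\theta.$$
We have $\theta\in\mathcal D(e^{-\pi A_{\mathcal K}})$, and $|e^{izs}|\le1+e^{-\pi s}$ for $z\in\Sigma$ and $s\in\mathbb R$. By the spectral theorem and dominated convergence, $\eta_z$ is therefore defined and continuous on $\Sigma$, holomorphic in the interior, and of norm $O(e^{\|\Lambda_+\||z|})$. Put
$$v=\varphi_0\,\eta_0=\tilde\varphi\,\eta,\qquad w=\varphi_{\pi i/2}\,\eta_{\pi i/2}.$$
Explicitly,
$$\varphi_{\pi i/2}(\lambda)=\int_E\varphi(x)\,e^{i\lambda(x_0)-\lambda(x_1-x_{-1})}\,dx,\qquad \eta_{\pi i/2}=e^{-\pi A_{\mathcal K}/2}\theta.\tag{4}$$

**Lemma 3.** *As $\varphi$ and $\eta$ vary, the vectors $w$ lie in $\mathcal H^J$ and span a dense real subspace of it.*

*Proof.* By Lemma 1(b) for $\mathcal K$, the vectors $\kappa=\eta_{\pi i/2}$ form a dense subspace of $\mathcal K^{J_{\mathcal K}}$. For each compact set $Y\subseteq C^0$ there is an $\varepsilon>0$ such that
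$$\lambda(y)\ge\varepsilon\|\lambda\|\qquad(y\in Y,\ \lambda\in C^\star).\tag{5}$$
By Lemma 2 and (4), $\varphi_{\pi i/2}$ thus decays exponentially on $C^\star$, so $w\in\mathcal H$. Replacing $\lambda$ by $-\lambda\circ\tau$ conjugates the integral in (4), so $Jw=w$.

The scalar product is real on $\mathcal H^J$. It therefore remains to show that a vector $u\in\mathcal H$ orthogonal to all $w$ is zero. Fix $\kappa$. By the Riesz representation theorem there is an $f\in L^2(\mu_\kappa)$ with $\langle u,g\kappa\rangle=\int gf\,d\mu_\kappa$ for all $g\in L^2(\mu_\kappa)$. By (5), the function
$$F(\zeta)=\int_{C^\star} e^{i\lambda(\zeta)}f(\lambda)\,d\mu_\kappa(\lambda)$$
is holomorphic on $E+iC^0$. By Fubini's theorem,
$$0=\langle u,w\rangle=\int_W\varphi(x)\,F(e^{\pi ih/2}x)\,dx\qquad\text{for all }\varphi\in C_c^\infty(W,\mathbb R).$$
So $F\circ e^{\pi ih/2}$, which is holomorphic on a convex domain in $E_{\mathbb C}$, vanishes on the nonempty open subset $W$ of $E$. Hence $F=0$. For fixed $y\in C^0$, the finite measure $e^{-\lambda(y)}f(\lambda)\,d\mu_\kappa(\lambda)$ then has zero Fourier transform, so $f=0$.

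Thus $u\perp1_S\kappa$ for all bounded $S$ and all $\kappa$. The complex span of the vectors $\kappa$ is dense in $\mathcal K$, so (1) gives $u\perp 1_S\mathcal K$ for all bounded $S$. Hence $u=0$. ∎

### The contour shift

**Lemma 4.** $Gv=Bw$.

*Proof.* For $z=a+ib\in\Sigma$ and $x\in W$,
$$\operatorname{Im}(e^{zh}x)=\sin b\,(e^ax_1-e^{-a}x_{-1})\in C.$$
Hence $|\varphi_z|\le\|\varphi\|_{L^1}$ on $C^\star$.

Let $S\subseteq C^\star$ be compact. The integral defining $\varphi_z|_S$ is an entire function of $z$ with values in the Banach space of continuous functions on $S$. By (1), the $\mathcal H$-valued function
$$\Psi(z)=1_S\,\varphi_z\,\eta_z$$
is continuous on $\Sigma$, holomorphic in the interior, and of at most exponential growth. Since $\gamma$ has Gaussian decay on $\Sigma$, Cauchy's theorem gives
$$\int_{\mathbb R}\gamma(t)\,\Psi(t)\,dt=\int_{\mathbb R}\gamma(t+\tfrac{\pi i}2)\,\Psi(t+\tfrac{\pi i}2)\,dt.$$
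The formula for $U_t$ shows that $\Psi(t)=P_SU_tv$ and $\Psi(t+\frac{\pi i}2)=P_SU_tw$. By (3), the last identity reads $P_SGv=P_SBw$. Now let $S\uparrow C^\star$. ∎

### Conclusion

The space $\mathsf H$ is $U_t$-invariant. Indeed, $U_t(\tilde\varphi\eta)=\tilde\psi\,e^{t\Lambda}\eta$ with $\psi=e^{-t\operatorname{tr}h}\varphi\circ e^{-th}\in C_c^\infty(W,\mathbb R)$. Moreover, $e^{t\Lambda}$ preserves $V_{\mathcal K}^\sharp$ because it commutes with $J_{\mathcal K}$, $A_{\mathcal K}$ and $\Lambda_+$.

Since $G$ and $B$ are bounded, Lemmas 1(a), 4, 3 and 1(b) give, in this order,
$$\mathsf H=\overline{\operatorname{span}_{\mathbb R}}\,\{Gv\}=\overline{\operatorname{span}_{\mathbb R}}\,\{Bw\}=\overline{B\mathcal H^J}=V.$$
This proves the theorem. ∎

## 4. The second form of the statement

Let $Q$ denote pointwise application of $e^{-\pi i\Lambda_+/2}$ to $\mathcal K$-valued functions. By the definition of $V_{\mathcal K}^\sharp$, it maps the generating functions of $\mathsf H_{V_{\mathcal K}}(W)$ onto those of $\mathsf H_{V^\sharp_{\mathcal K}}(W)$. This gives the formula
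$$V=e^{-\pi i\Lambda_+/2}\,\mathsf H_{V_{\mathcal K}}(W)$$
of [NØÓ], with $Q$ applied before taking the closure.

Suppose that $Q$ defines a bounded operator on $\mathcal H$, as it does when $\Lambda_+$ commutes with $\mu$. Then $JQJ$ is a bounded inverse, so the formula also holds with $Q$ applied after taking the closure.

In general only the first reading makes sense. For example, take $E=\mathbb R$, $h=1$, $C=[0,\infty)$, $\mathcal K=\mathbb C^2$ with complex conjugation, and
$$\Lambda=\operatorname{diag}(\tfrac12,\tfrac32),\qquad \|f\|^2=\int_0^\infty|f_1(\lambda)+\lambda f_2(\lambda)|^2\,d\lambda.$$
All hypotheses hold. But for $0\ne g\in C_c(0,\infty)$, the map $Q$ sends the null function $(-\lambda g,g)$ to a function of norm $\sqrt2\,\|\lambda g\|_{L^2}\neq0$, so it does not act on $\mathcal H$.
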